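\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\IE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\jb}[1]{\langle#1\rangle}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ue}{u_{\eps,\delta}}
\newcommand{\ve}{v_{\eps,\delta}}
\newcommand{\we}{w_{\eps,\delta}}
\newcommand{\pe}{p_{\eps,\delta}}
\newcommand{\Te}{T^*_{\eps,\delta}}

\title[The limits of the hydrostatic approximation]{A short proof of the limits of the hydrostatic approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
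Consider the Navier-Stokes equations in a layer of thickness $\eps$ with vertical viscosity $\eps^2\delta$. Furukawa, Giga, Hieber, Hussein, Kashiwabara and Wrona showed that the rescaled solutions approach those of the primitive equations with only horizontal viscosity at the rate $\eps+\delta$ as $\eps,\delta\to0$, and those of the $2D$ Navier-Stokes equations at the rate $\delta^{-1/4}$ as $\delta\to\infty$. We give a short proof of both theorems, the first under weaker assumptions on the data. The starting point is an elementary bound for the non-hydrostatic part of the pressure. With this bound, each limit follows from one $H^1$ energy inequality. The regularity of the limiting vertical velocity, previously an input of the proof, becomes a consequence of it.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Large-scale models of the atmosphere and the ocean use the hydrostatic balance in place of the vertical momentum equation. To justify this, one starts from the Navier-Stokes equations in the layer $(-1,1)^2\times(-\eps,\eps)$, with horizontal viscosity $1$ and vertical viscosity $\eps^2\delta$. Stretching the layer to a fixed height and dividing the vertical velocity by $\eps$ gives, for $u=(v,w)$ with $\dv u=0$,
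\begin{align*}
\partial_tv+u\cdot\nabla v-\Delta_Hv-\delta\partial_z^2v+\nabla_Hp&=0,\\
\partial_tw+u\cdot\nabla w-\Delta_Hw-\delta\partial_z^2w+\eps^{-2}\partial_zp&=0.
\end{align*}
What remains as $\eps\to0$ depends on $\delta$. A fixed $\delta$ leads to the primitive equations with full viscosity, $\delta\to0$ to the primitive equations with only horizontal viscosity, and $\delta\to\infty$ to the $2D$ Navier-Stokes equations. Quantitative versions of the last two limits are the main results of Furukawa, Giga, Hieber, Hussein, Kashiwabara and Wrona \cite[Theorems 4.3 and 4.6]{Three}. This note gives a simpler proof of them, with the same norms and rates.

\subsection{Literature on the limit equations}
The global theory of the $2D$ Navier-Stokes equations is classical, see \cite{Temam}. Cao and Titi \cite{CT} obtained global strong solutions of the primitive equations with full viscosity. The case of only horizontal viscosity goes back to Cao, Li and Titi \cite{CLT16,CLT17}, who include a temperature. The temperature-free statement needed here is given by Li, Titi and Yuan \cite{LTY}. From this theory we take only the existence of the limit solutions. All further regularity is proved below.

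\subsection{Literature on the hydrostatic approximation and the present approach}
For fixed $\delta$, Az\'erad and Guill\'en \cite{AG} proved weak convergence. Li and Titi \cite{LT} obtained strong convergence of order $\eps$ by energy estimates, and Furukawa et al.\ \cite{Fixed} did so by maximal regularity. For $\delta=\eps^{\gamma-2}$ with $\gamma>2$, the rate $\eps+\delta^{1/2}$ is proved in \cite{LTY}, and convergence without a rate under a smallness condition in critical spaces in \cite{Lem}. We know of no proof of the two theorems of \cite{Three} other than the original one.

The proofs in \cite{LT,Fixed,LTY,Three} compare $(\ve,\eps\we)$ with $(v,\eps w)$, where $(v,w)$ solves the primitive equations. This creates the forcing term
\begin{equation}\label{eq:oldforce}
\eps(\partial_tw+u\cdot\nabla w-\Delta_Hw-\delta\partial_z^2w).
\end{equation}
Since $w$ is a priori one horizontal derivative less regular than $v$, estimating \eqref{eq:oldforce} in strong norms requires a separate regularity theory.

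We estimate the Navier-Stokes pressure instead. Its Poisson equation shows that the apparently singular term $\eps^{-2}\partial_z\pe$ obeys the same bound as the convection term, uniformly in $\eps$ and $\delta$ (Proposition~\ref{prop:pressure}). For $\delta\to0$ we can then compare $(\ve,\eps\we)$ with $(v,0)$, although the difference violates the divergence constraint, and \eqref{eq:oldforce} never appears. The regularity of $w$ follows at the end by a weak limit. For $\delta\to\infty$ the same bound reduces the problem to a semilinear heat equation whose estimates do not involve $\eps$.

Several ingredients are borrowed. The algebraic structure behind the pressure bound, a source term that is linear in $\nabla_Hw$ and is measured in $L^1$ vertically, was used for the primitive equations in \cite[Section 4]{Fixed}. Our point is to use it at $\eps>0$. Closing an $H^1$ estimate for the difference by a continuity argument is the method of \cite{LT,LTY}. The anisotropic product estimates are standard, cf.\ \cite{CT,Fixed}, and the use of $\partial_zw=-\dv_Hv$ in vertical commutators comes from Chemin, Desjardins, Gallagher and Grenier \cite{CDGG}. Subtracting the linear evolution of the baroclinic data for large $\delta$ is taken from \cite{Three}.

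\subsection{Outline}
Sections~\ref{sec:eq} and~\ref{sec:spaces} fix the equations and the norms, and Section~\ref{sec:main} states the results. The convection term and the pressure are estimated in Section~\ref{sec:est}. Section~\ref{sec:reg} shows that the primitive equations propagate three vertical derivatives. Both theorems are proved in Section~\ref{sec:proofs}.

\section{The rescaled equations and their limits}\label{sec:eq}

Let $G=(\mathbb R/2\mathbb Z)^2$ and $\Omega=G\times(\mathbb R/2\mathbb Z)$, with coordinates $(x,y,z)$. All derivatives are taken on these tori. The index $H$ refers to $(x,y)$, and
\[
\Delta_\delta=\Delta_H+\delta\partial_z^2,\qquad
\nabla_\eps=(\nabla_H,\eps^{-1}\partial_z),\qquad
\bar f=\frac12\int_{-1}^1f\,dz,\qquad \tilde f=f-\bar f .
\]
Throughout, horizontal velocities and pressures are even in $z$, and vertical velocities are odd.

\subsection{The rescaled Navier-Stokes equations}
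The velocity $\ue=(\ve,\we)$ and the pressure $\pe$ solve
\begin{equation}\label{NS}\tag{NS$_{\eps,\delta}$}
\left\{\begin{aligned}
&\partial_t\ue+\ue\cdot\nabla\ue-\Delta_\delta\ue+(\nabla_H\pe,\eps^{-2}\partial_z\pe)=0,\\
&\dv\ue=0,\qquad \ue(0)=u_0=(v_0,w_0).
\end{aligned}\right.
\end{equation}

\subsection{The limit equations}
The primitive equations with only horizontal viscosity for $u=(v,w)$ and $p$ are
\begin{equation}\label{PE}\tag{PE$_H$}
\left\{\begin{aligned}
&\partial_tv+u\cdot\nabla v-\Delta_Hv+\nabla_Hp=0,\\
&\partial_zp=0,\qquad\dv u=0,\qquad v(0)=v_0 .
\end{aligned}\right.
\end{equation}
Here $w=-\int_{-1}^z\dv_Hv$. If $v$ is independent of $z$, then $w=0$ and \eqref{PE} is the $2D$ Navier-Stokes system on $G$. Thus \eqref{PE} covers both limits.

\subsection{The difference equation}
Given solutions of \eqref{NS} and \eqref{PE}, not necessarily with the same data, put
\[
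V=\ve-v,\qquad b=\ue-u,\qquad P=\pe-p .
\]
Then $b_H=V$, $\tilde P=\tilde p_{\eps,\delta}$, and
\begin{equation}\label{Diff}\tag{Diff}
\left\{\begin{aligned}
\partial_tV-\Delta_\delta V&=-\ue\cdot\nabla V-\nabla_HP-b\cdot\nabla v+\delta\partial_z^2v,\\
\partial_t\we-\Delta_\delta\we&=-\ue\cdot\nabla\we-\eps^{-2}\partial_zP .
\end{aligned}\right.
\end{equation}
The second line is just the vertical component of \eqref{NS}.

\section{Function spaces}\label{sec:spaces}

\subsection{Spaces on the torus}
We write $\norm{\cdot}$ and $\ip{\cdot}{\cdot}$ for the norm and the scalar product of $L^2(\Omega)$, and $\norm f_{H^s}=\norm{(1-\Delta)^{s/2}f}$. The space $L^2_\sigma$ consists of the divergence free fields $a=(a_H,a_3)\in L^2(\Omega)^3$ with $a_H$ even and $a_3$ odd in $z$. Such fields satisfy $\bar a_3=0$ and $\dv_H\bar a_H=0$. In mixed norms such as $L^r_zL^q_{xy}$, the horizontal norm is taken first.

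Define Hilbert spaces $X$, $Y$, $Z$ by
\[
\norm f_X=\norm{(1-\Delta_H)^{1/4}f},\qquad
\norm f_Y^2=\norm f_X^2+\norm{\nabla f}_X^2,\qquad
\norm f_Z^2=\norm f_{H^1}^2+\norm{\nabla_Hf}_{H^1}^2 .
\]
The maps $f\mapsto\bar f$ and $f\mapsto\tilde f$ are orthogonal projections in these spaces and in $H^s$. Fourier series give $\norm f_Y\le\norm f_{H^{3/2}}$ and $\norm f_Z\le\norm f_{H^2}$, and, with the Cauchy-Schwarz inequality,
\begin{equation}\label{eq:interp}
\norm f_X^2\le\norm f\,\norm{(f,\nabla_Hf)},\qquad
\norm f_Y^2\le\norm f_{H^1}\norm f_Z,\qquad
\norm f_{H^{3/2}}^2\le\norm f_{H^1}\norm f_{H^2}.
\end{equation}
The embedding $H^{1/2}(G)\hookrightarrow L^4(G)$ and the fundamental theorem of calculus give, respectively,
\begin{equation}\label{eq:emb}
\norm f_{L^2_zL^4_{xy}}\le C\norm f_X,\qquad
\norm f_{L^\infty_zL^q_{xy}}\le\norm{\bar f}_{L^q(G)}+\norm{\partial_zf}_{L^1_zL^q_{xy}}\quad(q=2,4).
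\end{equation}

\subsection{Space-time spaces}
The results are stated in the spaces of \cite{Three}:
\begin{align*}
\IE_0(T)&=L^2(0,T;L^2),\\
\IE_1(T)&=H^1(0,T;L^2)\cap L^2(0,T;H^2),\\
\IE_H(T)&=H^1(0,T;L^2)\cap L^2(0,T;L^2_zH^2_{xy}),\\
\IE_z(T)&=L^\infty(0,T;H^1_zL^2_{xy})\cap L^2(0,T;H^1_zH^1_{xy}),\\
\norm f_{\IE_{H,\delta}(T)}&=\norm f_{\IE_0(T)}+\norm{\partial_tf}_{\IE_0(T)}+\norm{\Delta_\delta f}_{\IE_0(T)} .
\end{align*}
Note that $\norm{\Delta_Hf}\le\norm{\Delta_\delta f}$ and $\IE_1(T)\hookrightarrow C([0,T];H^1)$. Moreover, using \eqref{eq:interp} in the last step,
\begin{equation}\label{eq:chain}
\IE_1(T)\hookrightarrow\IE_H(T)\cap\IE_z(T)\hookrightarrow L^\infty(0,T;H^1)\cap L^2(0,T;Z)\hookrightarrow\IE_z(T)\cap L^4(0,T;Y).
\end{equation}

\section{Main results}\label{sec:main}

A solution on $(0,T)$ is called \emph{strong} if $\ue\in\IE_1(T)$ in the case of \eqref{NS}, and if $v\in\IE_H(T)\cap\IE_z(T)$ in the case of \eqref{PE}. In both cases the pressure lies in $L^2(0,T;H^1)$ and the equations hold almost everywhere. The three propositions in this section are known. They only supply the solutions that the theorems compare.

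\begin{proposition}[Local existence for \eqref{NS}]\label{prop:NS}
Let $\eps,\delta>0$ and $u_0\in H^1\cap L^2_\sigma$. There are $\Te\in(0,\infty]$ and a unique solution $\ue$ of \eqref{NS} that is strong on $(0,\tau)$ for every $\tau<\Te$, and such that $\norm{\ue(t)}_{H^1}$ is unbounded on $[0,\Te)$ if $\Te<\infty$.
\end{proposition}

This is the classical local theory, cf.\ \cite[Section 3]{Temam}, and no uniformity in $\eps,\delta$ is claimed. In the original variables the viscous term is elliptic with constant coefficients. The usual contraction argument, based on $\norm{a\cdot\nabla f}_{\IE_0(\tau)}\le C\tau^{1/4}\norm a_{L^\infty H^1}\norm f_{L^4H^{3/2}}$, bounds the existence time from below in terms of the $H^1$ norm of the data.

\begin{proposition}[Global existence for \eqref{PE}; {\cite[Propositions 3.1 and 3.3]{LTY}, after \cite{CLT17}}]\label{prop:PE}
Let $v_0\in H^1$ be even in $z$, with $\dv_H\bar v_0=0$ and $\partial_zv_0\in L^q(\Omega)$ for some $q>2$. Then \eqref{PE} has a unique strong solution on $(0,T)$ for every $T<\infty$.
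\end{proposition}

The proposition applies to the data of the next theorem, because $H^{1/2}(\Omega)\hookrightarrow L^3(\Omega)$ and, by Fourier series, $\norm{\partial_zv_0}_{H^{1/2}}^2\le\norm{\partial_z^3v_0}\,\norm{v_0}_{H^1}$.

\begin{theorem}[The limit $\eps,\delta\to0$]\label{thm:1}
Let $T\in(0,\infty)$ and
\[
u_0=(v_0,w_0)\in H^1\cap L^2_\sigma\quad\text{with}\quad\partial_z^3v_0\in L^2 .
\]
Let $u=(v,w)$ be the strong solution of \eqref{PE} on $(0,T)$, and let $\ue$ be the solution of \eqref{NS}. There are $c,C>0$, independent of $\eps$ and $\delta$, such that for all $\eps,\delta\in(0,c)$
\begin{enumerate}[(a)]
\item $\Te>T$;
\item $\norm{(\ve-v,\eps(\we-w))}_{\IE_{H,\delta}(T)}+\norm{(\ve-v,\eps(\we-w))}_{\IE_z(T)}\le C(\eps+\delta)$.
\end{enumerate}
\end{theorem}

\begin{remark}[Comparison with \cite{Three} and \cite{LTY}]
This is \cite[Theorem 4.3]{Three} without the hypotheses $v_0\in L^\infty$ and $\nabla_H\partial_zv_0\in L^2$. The following parts of \cite{Three} are no longer needed: the diffusion-transport linearization with its negative-order estimates (Propositions 5.3 and 6.5), the higher mixed regularity of $v$ (Proposition 7.2), the auxiliary parabolic problem for $w$ (Lemma 7.3), and the induction over time intervals (Proposition 8.3). The strong convergence result of \cite{LTY} has the slower rate $\eps+\delta^{1/2}$ and rests on the global $H^2$ theory of \eqref{PE}. Its hypothesis $v_0\in H^2$ neither implies ours nor follows from it.
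\end{remark}

\begin{proposition}[Global existence in two dimensions; {\cite[Section 3]{Temam}}]\label{prop:2D}
For $\bar v_0\in H^1(G)^2$ with $\dv_H\bar v_0=0$, the $2D$ Navier-Stokes equations have a unique solution $\bar v_{0,\infty}$ with initial value $\bar v_0$ that belongs to $\IE_1(T)$ for every $T<\infty$.
\end{proposition}

\begin{theorem}[The limit $\delta\to\infty$]\label{thm:2}
Let $T\in(0,\infty)$ and $u_0=(\bar v_0,0)+\tilde u_0\in L^2_\sigma$ with $\bar v_0\in H^1(G)^2$ and $\tilde u_0\in H^{3/2}$. There are $\delta_0,C>0$, independent of $\eps$ and $\delta$, such that for all $\eps\in(0,1]$ and $\delta>\delta_0$
\begin{enumerate}[(a)]
\item $\Te>T$;
\item $\norm{\bar v_{\eps,\delta}-\bar v_{0,\infty}}_{\IE_1(T)}+\norm{\tilde u_{\eps,\delta}}_{L^4(0,T;H^{3/2})}\le C\delta^{-1/4}$.
\end{enumerate}
\end{theorem}

This is \cite[Theorem 4.6]{Three}. Note that $\tilde u_{\eps,\delta}=(\tilde v_{\eps,\delta},\we)$ contains the vertical velocity without a factor $\eps$. The argument in \cite{Three} is written for $\eps\we$, whereas the one below estimates $\we$ itself.

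\section{Anisotropic linear and non-linear estimates}\label{sec:est}

The constants in this section are absolute.

\subsection{The heat equation}
Let $U\in\IE_1(\tau)$ and $F=\partial_tU-\Delta_\delta U$. Testing with $(1-\Delta)U$ gives
\begin{equation}\label{eq:energy}
\frac12\frac d{dt}\norm U_{H^1}^2+\norm{\nabla_HU}_{H^1}^2+\delta\norm{\partial_zU}_{H^1}^2=\ip F{(1-\Delta)U}.
\end{equation}
Expanding $\norm F^2$ and integrating in time gives
\begin{equation}\label{eq:square}
\norm{\partial_tU}_{\IE_0(\tau)}^2+\norm{\Delta_\delta U}_{\IE_0(\tau)}^2\le\norm F_{\IE_0(\tau)}^2+\norm{\nabla_HU(0)}^2+\delta\norm{\partial_zU(0)}^2 .
\end{equation}

\subsection{The convection term}

\begin{lemma}\label{lem:conv}
Let $a\in L^2_\sigma$. Whenever the right-hand sides are finite,
\begin{gather}
\norm{\,|a|\,g}\le C\norm{a_H}_Y\norm g_X,\qquad\text{and hence}\qquad\norm{a\cdot\nabla f}\le C\norm{a_H}_Y\norm f_Y,\label{eq:prod}\\
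|\ip{\partial_za\cdot\nabla f}g|\le C\big(\norm{a_H}_Y\norm f_Z+\norm{a_H}_Z\norm f_Y\big)\norm g_X.\label{eq:tri}
\end{gather}
Moreover, $\ip{a\cdot\nabla f}f=0$ for $a_H\in Y$ and $f\in H^1$, and for $a_H,f,g\in H^2$
\begin{equation}\label{eq:parts}
-\ip{a\cdot\nabla f}{\partial_z^2g}=\ip{\partial_za\cdot\nabla f}{\partial_zg}+\ip{a\cdot\nabla\partial_zf}{\partial_zg}.
\end{equation}
\end{lemma}

\begin{proof}
We have $\bar a=(\bar a_H,0)$ and $\partial_za=(\partial_za_H,-\dv_Ha_H)$. So \eqref{eq:emb} gives $\norm a_{L^\infty_zL^4_{xy}}\le C\norm{a_H}_Y$, and \eqref{eq:prod} follows by H\"older's inequality. Next,
\[
\partial_za\cdot\nabla f=\partial_za_H\cdot\nabla_Hf-(\dv_Ha_H)\,\partial_zf .
\]
In each product take the horizontal derivative in $L^\infty_zL^2_{xy}$, and take the vertical derivative and $g$ in $L^2_zL^4_{xy}$. Then \eqref{eq:emb} yields \eqref{eq:tri}. The two identities hold for trigonometric polynomials by integration by parts. They extend by truncating Fourier series and using \eqref{eq:prod} and \eqref{eq:tri}.
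\end{proof}

\subsection{The pressure}

\begin{proposition}\label{prop:pressure}
Let $\eps,\delta>0$. A strong solution of \eqref{NS} satisfies, at almost every time,
\begin{equation}\label{eq:ptilde}
\norm{\nabla_\eps\tilde p_{\eps,\delta}}\le C\eps\,\norm{\ve}_Y\norm{\tilde u_{\eps,\delta}}_Y .
\end{equation}
If in addition $v\in\IE_1(T)$ solves \eqref{PE}, then, in the notation of \eqref{Diff},
\begin{equation}\label{eq:pbar}
\norm{\nabla_H\bar P}\le C(\norm v_Y+\norm V_Y)\norm V_Y .
\end{equation}
\end{proposition}

\begin{proof}
In the proof of \eqref{eq:ptilde} we omit the indices $\eps,\delta$. Test \eqref{NS} with $\nabla\tilde p$. Since $u$, $\partial_tu$ and $\Delta_\delta u$ are divergence free,
\[
\norm{\nabla_\eps\tilde p}^2=-\ip{u\cdot\nabla u}{\nabla\tilde p}=\ip{Q(u)}{\tilde p},\qquad Q(u):=\sum_{i,j=1}^3\partial_iu_j\,\partial_ju_i .
\]
We may subtract $Q(\bar u)$, which is independent of $z$ and hence orthogonal to $\tilde p$. Using $\bar w=0$ and $\partial_zw=-\dv_Hv$, we find
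\[
Q(u)-Q(\bar u)=\sum_{i,j=1}^2\partial_i(v_j+\bar v_j)\,\partial_j\tilde v_i+2\,\partial_zv\cdot\nabla_Hw-(\dv_Hv)\,\partial_zw .
\]
Each term is a derivative of $v$ or $\bar v$ times a derivative of $\tilde u=(\tilde v,w)$. By \eqref{eq:emb},
\[
\norm{Q(u)-Q(\bar u)}_{L^1_zL^2_{xy}}\le C\norm v_Y\norm{\tilde u}_Y,\qquad
\norm{\tilde p}_{L^\infty_zL^2_{xy}}\le C\norm{\partial_z\tilde p}\le C\eps\norm{\nabla_\eps\tilde p}.
\]
This proves \eqref{eq:ptilde}.

For \eqref{eq:pbar}, test the first line of \eqref{Diff} with $\nabla_H\bar P$. The terms $\partial_tV$, $\Delta_\delta V$ and $\delta\partial_z^2v$ drop out because their vertical means are divergence free. Hence $\norm{\nabla_H\bar P}\le\norm{\ue\cdot\nabla V}+\norm{b\cdot\nabla v}$, and \eqref{eq:prod} applies.
\end{proof}

\section{Additional regularity}\label{sec:reg}

To handle the forcing $\delta\partial_z^2v$ in \eqref{Diff} we need three vertical derivatives of $v$. In \cite[Proposition 7.1]{Three} this regularity is quoted from Wrona's thesis. We prove it with bounded Fourier weights, so that the computation applies directly to strong solutions.

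\begin{proposition}\label{prop:reg}
Let $v$ be a strong solution of \eqref{PE} on $(0,T)$ with $\partial_z^3v_0\in L^2$. Then $\partial_z^3v\in L^\infty(0,T;L^2)$. In particular, $v\in\IE_1(T)$.
\end{proposition}

\begin{proof}
Write $v=\sum_{n\in\mathbb Z}\hat v_n(t,x,y)e^{i\pi nz}$. For $N\ge1$ put
\[
m(\xi)=\min\{|\xi|,N\}^3,\qquad f=\Lambda v:=\sum_nm(n)\hat v_ne^{i\pi nz},\qquad\jb n=1+|n| .
\]
The constants below do not depend on $N$. The operator $\Lambda$ is bounded, commutes with derivatives and annihilates $p$. Since $\ip{u\cdot\nabla f}f=0$ by Lemma~\ref{lem:conv},
\begin{equation}\label{eq:Lam}
\frac12\frac d{dt}\norm f^2+\norm{\nabla_Hf}^2=-\ip\Gamma f,\qquad\Gamma:=\Lambda(u\cdot\nabla v)-u\cdot\nabla\Lambda v .
\end{equation}
As $\bar w=0$ and $i\pi j\hat w_j=-\dv_H\hat v_j$,
\[
\hat\Gamma_n=\sum_{j+l=n,\ j\ne0}\big(m(j+l)-m(l)\big)\Big(\hat v_j\cdot\nabla_H\hat v_l-\frac lj\,(\dv_H\hat v_j)\,\hat v_l\Big).
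\]
The weight satisfies
\begin{equation}\label{eq:weight}
|m(j+l)-m(l)|\le C\jb j\Big(\frac{m(j)}{\jb j}+\frac{m(l)}{\jb l}\Big).
\end{equation}
Indeed, if $|l|\le2|j|$, then $m(j+l)$ and $m(l)$ are at most $27m(j)$. If $|l|>2|j|$, then $|m'(\xi)|\le3m(\xi)/|\xi|\le Cm(l)/\jb l$ for almost all $\xi$ between $l$ and $j+l$.

Inserting \eqref{eq:weight} and using the symmetry in $j$ and $l$, we get
\begin{align*}
|\hat\Gamma_n|&\le C\sum_{j+l=n}\Big(\frac{m(j)}{\jb j}+\frac{m(l)}{\jb l}\Big)\big(\jb j|\hat v_j||\nabla_H\hat v_l|+\jb l|\hat v_l||\nabla_H\hat v_j|\big)\\
&=2C\sum_{j+l=n}\Big(|\hat f_j|\,|\nabla_H\hat v_l|+\jb j|\hat v_j|\,\frac{|\nabla_H\hat f_l|}{\jb l}\Big).
\end{align*}
Multiply by $|\hat f_n|$, integrate over $G$ and sum over $n$. Apply H\"older's inequality and Young's convolution inequality, with the factors indexed by $j$ and $n$ in $\ell^2(L^4(G))$ and those indexed by $l$ in $\ell^1(L^2(G))$. Since $H^{1/2}(G)\hookrightarrow L^4(G)$ and $\sum_l\jb l^{-2}<\infty$, this gives
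\[
|\ip\Gamma f|\le C\big(\norm f_X\norm v_Z+\norm v_Y\norm{\nabla_Hf}\big)\norm f_X .
\]
With $d=\norm{(f,\nabla_Hf)}$, \eqref{eq:interp} and Young's inequality now yield
\[
|\ip\Gamma f|\le C\norm v_Z\norm f\,d+C\norm v_Y\norm f^{1/2}d^{3/2}\le d^2+C\big(\norm v_Z^2+\norm v_Y^4\big)\norm f^2 .
\]
Thus \eqref{eq:Lam} implies $\frac d{dt}\norm f^2\le C(1+\norm v_Z^2+\norm v_Y^4)\norm f^2$, and the coefficient is integrable by \eqref{eq:chain}. Gr\"onwall's inequality gives $\norm{\Lambda v(t)}\le C\norm{\partial_z^3v_0}$ on $[0,T]$. Letting $N\to\infty$ proves the first claim. The second follows from $v\in\IE_H(T)$ and $\norm{\partial_z^2v}\le\norm{\partial_z^3v}$.
\end{proof}

\section{A differential inequality and proof of the convergences}\label{sec:proofs}

From now on constants may depend on $T$, the data and the limit solution, but not on $\eps$ or $\delta$.

\subsection{Boundedness by a differential inequality}
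Both proofs end with the following standard continuity argument.

\begin{lemma}\label{lem:ode}
Let $E,D,h,r\ge0$ be functions on $[0,\tau)$, with $E^2$ locally absolutely continuous, $D^2$ locally integrable and $h^2,r\in L^1(0,\tau)$. Suppose that, for some $K>0$,
\begin{equation}\label{eq:ode}
(E^2)'+D^2\le K\big(h^2E^2+E^2D^2+r\big)\quad\text{almost everywhere.}
\end{equation}
Put $\rho=\big(E(0)^2+K\int_0^\tau r\big)\exp\big(K\int_0^\tau h^2\big)$. If $2K\rho<1$, then $E(t)^2+\frac12\int_0^tD^2\le\rho$ for all $t<\tau$.
\end{lemma}

\begin{proof}
Initially $2KE^2<1$. If $2KE^2\le1$ on $[0,t]$, then $KE^2D^2\le\frac12D^2$ there, and Gr\"onwall's inequality gives the asserted bound at $t$. In particular $2KE(t)^2\le2K\rho<1$. So there is no first time at which $2KE^2=1$.
\end{proof}

\subsection{Convergence for $\eps\to0$ and $\delta\to0$}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Let $\eps,\delta\le1$, $\eta=\eps+\delta$ and $\tau=\min\{T,\Te\}$. By Proposition~\ref{prop:reg},
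\[
U:=(V,\eps\we)
\]
lies in $\IE_1(\tau')$ for all $\tau'<\tau$. By \eqref{Diff}, it solves
\[
\partial_tU-\Delta_\delta U=F:=-\ue\cdot\nabla U-\nabla_\eps P+(\delta\partial_z^2v-b\cdot\nabla v,\,0),\qquad U(0)=(0,\eps w_0).
\]
Set
\begin{gather*}
E=\norm U_{H^1},\qquad D=\norm U_Z,\qquad h=1+\norm v_Y^2+\norm v_{H^2}+\norm{\partial_z^3v},\\
R=(\norm v_Y+\norm U_Y)\norm U_Y+hE+\eta h .
\end{gather*}
Then $h\in L^2(0,T)$ by Proposition~\ref{prop:reg} and \eqref{eq:chain}. Since $\norm U_Y^2\le ED$,
\begin{equation}\label{eq:R}
R^2\le C\big(hED+E^2D^2+h^2E^2+\eta^2h^2\big).
\end{equation}
We estimate the right-hand side of \eqref{eq:energy}, splitting $1-\Delta=(1-\Delta_H)-\partial_z^2$.

\smallskip\noindent
\textit{Step 1 (Horizontal derivatives).}
We have $\norm{\ve}_Y\le\norm v_Y+\norm U_Y$ and $\eps\norm{\tilde u_{\eps,\delta}}_Y\le\eps\norm v_Y+\norm U_Y$. So Proposition~\ref{prop:pressure} gives $\norm{\nabla_\eps P}\le CR$. The convection terms in $F$ obey the same bound by \eqref{eq:prod}, and $\norm{\delta\partial_z^2v}\le\eta h$. Therefore
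\begin{equation}\label{eq:F}
\norm{\nabla_\eps P}+\norm F\le CR,\qquad|\ip F{(1-\Delta_H)U}|\le CRD .
\end{equation}

\smallskip\noindent
\textit{Step 2 (Vertical derivatives).}
We pair each term of $F$ with $\partial_z^2U$. By \eqref{eq:parts} and $\ip{\ue\cdot\nabla\partial_zU}{\partial_zU}=0$, the two convection terms contribute
\[
\ip{\partial_z\ue\cdot\nabla U}{\partial_zU}+\ip{\partial_zb\cdot\nabla v}{\partial_zV}+\ip{b\cdot\nabla\partial_zv}{\partial_zV}.
\]
Apply \eqref{eq:tri} to the first two summands, noting that $\norm v_Z\le h$ and $\norm{\ve}_Z\le h+D$. The third is at most $\norm{\nabla\partial_zv}\,\norm{\,|b|\,\partial_zV}\le Ch\norm U_Y^2$ by \eqref{eq:prod}. The modulus of the sum is thus at most
\[
C(\norm v_Y+\norm U_Y)\norm U_YD+Ch\norm U_Y^2\le CRD .
\]
The forcing term gives
\[
\delta|\ip{\partial_z^2v}{\partial_z^2V}|=\delta|\ip{\partial_z^3v}{\partial_zV}|\le\eta hE\le RD .
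\]
For the pressure, note that $\nabla_\eps\cdot U=\dv_HV+\partial_z\we=-\dv_Hv$. Integration by parts, first for smooth $P$ and then by density, and \eqref{eq:F} give
\[
|\ip{\nabla_\eps P}{\partial_z^2U}|=|\ip{\partial_zP}{\partial_z\dv_Hv}|\le C\eps h\norm{\nabla_\eps P}\le CR^2 .
\]

\smallskip\noindent
\textit{Step 3 (The bound for $U$).}
Insert Steps 1 and 2 into \eqref{eq:energy} and add $E^2\le R^2$. This gives
\[
\tfrac12(E^2)'+D^2\le C(RD+R^2).
\]
By Young's inequality and \eqref{eq:R}, we obtain \eqref{eq:ode} with $r=\eta^2h^2$. As $E(0)=\eps\norm{w_0}_{H^1}$, we have $\rho\le C\eta^2$. For small $\eta$, Lemma~\ref{lem:ode} therefore yields
\[
\sup_{t<\tau}E(t)^2+\int_0^\tau D^2\le C\eta^2 .
\]
In particular $\norm{\ue}_{H^1}$ is bounded on $[0,\tau)$, so $\Te>T$ by Proposition~\ref{prop:NS}. This proves (a). Furthermore, \eqref{eq:R} and \eqref{eq:F} now give $\norm F_{\IE_0(T)}\le C\eta$. By \eqref{eq:square} and \eqref{eq:chain},
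\begin{equation}\label{eq:U}
\norm U_{\IE_{H,\delta}(T)}+\norm U_{\IE_z(T)}\le C(\eps+\delta).
\end{equation}

\smallskip\noindent
\textit{Step 4 (The limiting vertical velocity).}
The function in (b) is $U-(0,\eps w)$. By \eqref{eq:U}, \eqref{eq:chain} and $\delta\le1$, it remains to show that $w\in\IE_1(T)$. Since $w$ does not depend on the parameters, we may take $\delta=\eps$ for this purpose. Dividing the last component of \eqref{eq:U} by $\eps$ shows that $\partial_tw_{\eps,\eps}$ and $\Delta_Hw_{\eps,\eps}$ stay bounded in $\IE_0(T)$ as $\eps\to0$. Also
\[
\norm{w_{\eps,\eps}-w}\le C\norm{\dv_HV}\le C\eps\quad\text{on }[0,T].
\]
By weak compactness, $\partial_tw$ and $\Delta_Hw$ belong to $\IE_0(T)$. So does $\partial_z^2w=-\partial_z\dv_Hv$. Hence $w\in\IE_1(T)$.
\end{proof}

\begin{remark}[Fixed $\delta$]
Let $\delta=1$ and $u_0\in H^1\cap L^2_\sigma$, and let $v\in\IE_1(T)$ solve the primitive equations with full viscosity. The term $\delta\partial_z^2v$ is then absent from \eqref{Diff}, and Section~\ref{sec:reg} is not needed. Take $\eta=\eps$, omit $\norm{\partial_z^3v}$ from $h$, and keep $\delta=1$ in Step 4. The same proof gives the rate $\eps$ in $\IE_1(T)$ known from \cite{LT,Fixed}.
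\end{remark}

\subsection{Convergence for $\delta\to\infty$}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
Let $\eps\le1\le\delta$ and $\tau=\min\{T,\Te\}$. We use \eqref{Diff} with $v=\bar v_{0,\infty}$ and $w=0$, so that $b=(V,\we)$, $\tilde b=\tilde u_{\eps,\delta}$ and
\[
\partial_tb-\Delta_\delta b=F:=-\ue\cdot\nabla b-(b\cdot\nabla v,0)-(\nabla_HP,\eps^{-2}\partial_zP),\qquad b(0)=\tilde u_0 .
\]
The pressure term has norm at most $\norm{\nabla_H\bar P}+\eps^{-1}\norm{\nabla_\eps\tilde p_{\eps,\delta}}$. Hence Proposition~\ref{prop:pressure} and \eqref{eq:prod} give
\begin{equation}\label{eq:F2}
\norm F\le C(\norm v_Y+\norm b_Y)\norm b_Y .
\end{equation}
Let $g=e^{t\Delta_\delta}\tilde u_0$ and $\gamma=\norm g_{H^{3/2}}^2$. Since $\tilde u_0$ has vertical mean zero, $\norm{g(t)}_{H^{3/2}}\le e^{-\pi^2\delta t}\norm{\tilde u_0}_{H^{3/2}}$, and so
\begin{equation}\label{eq:g}
\int_0^T\gamma^2=\norm g_{L^4(0,T;H^{3/2})}^4\le C\delta^{-1}.
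\end{equation}
The function $U:=b-g$ solves $\partial_tU-\Delta_\delta U=F$ with $U(0)=0$. Set
\[
E=\norm U_{H^1},\qquad D=\norm U_{H^2},\qquad h=1+\norm v_Y^2\in L^2(0,T),\qquad r=h\gamma+\gamma^2 .
\]
Then $\int_0^Tr\le C\delta^{-1/2}$ by \eqref{eq:g}. By \eqref{eq:interp} we have $\norm b_Y^2\le2(ED+\gamma)$, so \eqref{eq:F2} implies
\begin{equation}\label{eq:F3}
\norm F^2\le C\big(hED+E^2D^2+r\big).
\end{equation}
As $\delta\ge1$, \eqref{eq:energy} gives $\frac12(E^2)'+D^2\le E^2+\norm FD$. With \eqref{eq:F3} and Young's inequality this becomes \eqref{eq:ode}, and $\rho\le C\delta^{-1/2}$. For large $\delta$, Lemma~\ref{lem:ode} yields
\[
\sup_{t<\tau}E(t)^2+\int_0^\tau D^2\le C\delta^{-1/2}.
\]
Thus $\ue=(v,0)+g+U$ is bounded in $H^1$ on $[0,\tau)$, which proves (a). Integrating \eqref{eq:F3} gives $\norm F_{\IE_0(T)}^2\le C\delta^{-1/2}$. By \eqref{eq:square} and \eqref{eq:interp},
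\[
\norm U_{\IE_1(T)}+\norm U_{L^4(0,T;H^{3/2})}\le C\delta^{-1/4}.
\]
Since $\bar v_{\eps,\delta}-\bar v_{0,\infty}=\bar U_H$ and $\tilde u_{\eps,\delta}=\tilde U+g$, this estimate and \eqref{eq:g} prove (b).
\end{proof}

\end{document}
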